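\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Dcoh}{\operatorname{Dcoh}}
\newcommand{\Kcoh}{\operatorname{Kcoh}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ub}{\overline{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

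\title[Clifford double mirrors and Koszul factorizations]{On general Clifford double mirrors and Koszul factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Li's theorem that general Clifford double mirrors are derived equivalent. It rests on one lemma about the Koszul complex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

A Calabi-Yau variety can have more than one mirror. Homological mirror symmetry \cite{Kon95} predicts that any two of them, called double mirrors, have equivalent derived categories. For toric complete intersections this prediction was formulated by Batyrev and Nill (\cite{BN08} Conjecture 5.3) and proved by Favero and Kelly \cite{FK17}.

\medskip

Borisov and Li \cite{BL16} extended the toric construction to noncommutative varieties. They write the degree element of a reflexive Gorenstein cone as a sum of lattice points with coefficients $1$ and $1/2$. This splits a fixed polynomial $C$ into a linear part, which defines a complete intersection $\Ss$, and a quadratic part, which defines a sheaf $\Bb_0$ of even Clifford algebras on $\Ss$. They conjectured that, under centrality and flatness assumptions, $\D^b(\Ss,\Bb_0)$ does not depend on the decomposition (\cite{BL16} Conjecture 7.5). The conjecture was proved by Li (\cite{Li16} Theorem 3.12).

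\medskip

Li's proof, the only one we know of, compares each mirror with a category of factorizations of $C$. It combines four substantial theorems. The quadratic part is treated by the theory of quadric fibrations \cite{Kuz08, BDFIK14}, and the linear part by Hirano's derived Kn\"orrer periodicity \cite{Hir16}. If there is no quadratic part, the theorem of Isik and Shipman \cite{Isi13, Shi12} is needed instead. The two factorization categories are then related by the general theory of variation of GIT quotients \cite{BFK12, HL15}.

\medskip

The purpose of this paper is to prove Li's theorem (Theorem \ref{thm: main}) without any of these results. We keep the factorization categories, but we do not treat the two parts of $C$ separately. There is a dg Clifford algebra whose tautological element $\delta$ satisfies
\[
d\delta+\delta^2=C.
\]
Adding $\delta$ to the differential of a dg module therefore produces a factorization, and this one functor replaces the first three theorems. It is an equivalence because the Koszul complex of a set of variables is exact (Lemma \ref{lem: Koszul}). The same lemma gives the change of fan, which replaces the fourth. Besides basic homological algebra, we use only the standard basis of a Clifford algebra, Hilbert's syzygy theorem, Bertini's theorem and Farkas' lemma. The argument also yields a form of the theorem that needs neither flatness nor generic coefficients.

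\medskip

Several ideas are borrowed. The passage through factorizations follows \cite{FK17, BL16, Li16}. The functor above is an instance of Koszul duality \cite{BGG78, Pos11}. For quadratic potentials it goes back to \cite{BEH87} (see also \cite{Dyc11} Section 5.5, and \cite{Tel16, Cro26} for families), and for linear potentials Koszul duality is the method of \cite{Isi13}. The change of fan uses the grade restriction rule of Herbst, Hori and Page \cite{HHP08}, together with their idea of cancelling extreme weights against Koszul factorizations. The full faithfulness argument is Segal's \cite{Seg11}, and \cite{BFK12, HL15} are the general forms of this method. Lemma \ref{lem: regular} is due to Borisov. Everything we need from these sources is proved below.

\medskip

Section \ref{sec: construction} recalls the construction and sets up the gradings. Section \ref{sec: equivalence} contains the proof. Section \ref{sec: example} works out a small example which shows the role of flatness.

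\section{General Clifford mirrors}\label{sec: construction}

We follow \cite{BL16} Section 7 and \cite{Li16} Section 2. Let $M,N$ be dual lattices, and let $K\subset M_\Rr$, $K^\vee\subset N_\Rr$ be dual full-dimensional rational polyhedral cones.

\begin{definition}
The cones are \emph{reflexive Gorenstein} if there are $\deg\in M$ and $\deg^\vee\in N$ such that $\deg^\vee$ takes the value $1$ on the primitive ray generators of $K$, and $\deg$ takes the value $1$ on those of $K^\vee$. Their \emph{index} is $k=\la\deg,\deg^\vee\ra$.
\end{definition}

Fix such a pair, and put
\[
K_{(1)}=\{m\in K\cap M\mid \la m,\deg^\vee\ra=1\},\qquad
A=\{n\in K^\vee\cap N\mid \la \deg,n\ra=1\}.
\]
We embed $M$ in $\Zz^A$ by $m\mapsto(\la m,n\ra)_{n}$. A coefficient function $c:K_{(1)}\to\Cc$ determines the \emph{potential}
\[
C=\sum_{m\in K_{(1)}}c(m)\prod_{n\in A}z_n^{\la m,n\ra}\ \in\ R:=\Cc[z_n\mid n\in A].
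\]
Let $\hat G\subset(\Cc^*)^A$ be the subgroup with character group $\Zz^A/\{m\in M\mid\la m,\deg^\vee\ra=0\}$. All monomials of $C$ have the same character $\chi$.

\medskip

For $h\in\Rr^A$ consider the open set
\begin{equation}\label{eq: U_h}
U_h=\bigcup_{m\in M_\Rr,\ m\le h}\{z\in\Cc^A\mid z_n\neq0\text{ whenever }\la m,n\ra<h_n\},
\end{equation}
where $m\le h$ is meant coordinatewise. A simplicial fan $\Sigma$ with support $K^\vee$ and ray generators in $A$ is \emph{regular} if, for some $h$, the generating sets of its cones are exactly the sets $\{n\mid \la m,n\ra=h_n\}$ with $m\le h$. Such $h$ form an open subset of $\Rr^A$, and for each of them $U_h$ is the Cox open set $U_\Sigma$.

\medskip

Now take $0\le r\le k$ and a decomposition
\begin{equation}\label{eq: decomposition}
\deg^\vee=\tfrac12(s_1+\cdots+s_{2r})+t_1+\cdots+t_{k-r}
\end{equation}
with linearly independent $s_i,t_j\in A$. Let $\Sigma$ be a regular simplicial fan which is \emph{central}, meaning that all $s_i,t_j$ are generators of every maximal cone. Then $U_\Sigma=\Ub\times\Cc^{2r}\times\Cc^{k-r}$, where the last two factors have coordinates $z_{s_i}$ and $z_{t_j}$. Pairing \eqref{eq: decomposition} with $m\in K_{(1)}$ shows that
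\[
C=C_2+\sum_j f_jz_{t_j},\qquad C_2=\sum_{i,i'}q_{ii'}z_{s_i}z_{s_{i'}},
\]
where $f_j$ and $q_{ii'}=q_{i'i}$ are polynomials in the coordinates of $\Ub$. Let $Y\subset\Ub$ be the subscheme $f_1=\cdots=f_{k-r}=0$. Let $\overline G$ be the quotient of $\hat G$ by the one-parameter subgroup which acts with weight $1$ on the $z_{s_i}$, with weight $2$ on the $z_{t_j}$, and trivially on $\Ub$.

\begin{definition}
Let $\Bb$ be the $\Oo_Y$-algebra with generators $e_{s_1},\dots,e_{s_{2r}}$ and relations
\begin{equation}\label{eq: Clifford}
e_{s_i}e_{s_{i'}}+e_{s_{i'}}e_{s_i}=2q_{ii'}.
\end{equation}
Its even part $\Bb_0$ is made $\overline G$-equivariant by giving $z_{s_i}z_{s_{i'}}e_{s_i}e_{s_{i'}}$ the character $\chi$. The \emph{general Clifford mirror} is the stack $\Ss=[Y/\overline G]$ with the sheaf of algebras $\Bb_0$. We write $\D^b(\Ss,\Bb_0)$ for the bounded derived category of coherent $\Bb_0$-modules on $\Ss$.
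\end{definition}

For $r>0$, the flatness assumption of \cite{Li16} says that every fiber of $\{C_2=0\}\to\Ub$ is a hypersurface in $\Cc^{2r}$. We need this only over $Y$:
\begin{equation}\label{eq: flatness}
\text{\emph{either $r=0$, or the $q_{ii'}$ have no common zero on $Y$.}}
\end{equation}

It is convenient to record equivariance as a grading. Let $\Gamma$ be the group obtained from the character group of $\hat G$ by adjoining a new element $\epsilon$ with $2\epsilon=\chi$. The characters form a subgroup of index two. We call its elements \emph{even} and the others \emph{odd}, and this parity governs all signs. From now on, ``graded'' means $\Gamma$-graded, and $|\cdot|$ denotes the degree in $\Gamma$.

A \emph{chart} is a set $\{g\ne0\}$ with $g$ a monomial. All our open sets are unions of charts, and a graded sheaf is given by compatible graded modules on the charts. The grading of $R$ is positive. Indeed, $\deg^\vee$ is interior to $K^\vee$, so $\deg^\vee=\sum_{n\in A} a_nn$ with all $a_n>0$, and then $|z_n|\mapsto a_n$, $\epsilon\mapsto\frac12$ defines a homomorphism $\Gamma\to\Rr$.

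\section{The derived equivalence}\label{sec: equivalence}

\subsection{Factorizations and the Koszul lemma}

A \emph{factorization} of $C$ on an open set $U\subset\Cc^A$ is a graded coherent sheaf with an endomorphism $d$ of degree $\epsilon$ such that $d^2=C$. Let $\Kcoh(U)$ be the homotopy category of factorizations. Let $\Dcoh(U)$ be its quotient by the thick subcategory generated by totalizations of short exact sequences. Separating even and odd parts, one sees that this is the category $\Dcoh_{\hat G}(U,\chi,C)$ of \cite{Li16}.

A \emph{free} factorization is a graded free $R$-module of finite rank with such a $d$. We use the same letter for its restriction to $U$. We also use factorizations of other polynomials of degree $\chi$; potentials add under $\otimes$ and subtract under $\Hom$. The next two facts are standard (cf. \cite{LP13, EP15}).

\begin{lemma}\label{lem: standard}
{\rm (1)} Every object of $\Dcoh(U)$ is isomorphic to a free factorization.

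{\rm (2)} If $E$ is free, then $\Hom_{\Dcoh(U)}(E,F)$ is the degree zero cohomology of the total \v Cech complex of $\sHom(E,F)$, for any finite cover of $U$ by charts. In particular, $E\cong0$ if $E$ is contractible on each chart of the cover.
\end{lemma}

\begin{proof}
(1) Since $U$ is quasi-affine, a factorization $F$ is generated by finitely many homogeneous global sections $v_i$. The $v_i$ and $dv_i$ generate an $R$-submodule of $H^0(U,F)$ which restricts to $F$. It is a quotient of the free factorization on the symbols $v_i,dv_i$. Repeat this with the kernel. By the syzygy theorem some kernel is free, and we totalize the resulting finite resolution.

(2) Denote this cohomology by $\check H(F)$, and let the charts be $\{g_i\neq0\}$. The Koszul complex of the $g_i^p$ gives a finite free resolution $T_p\to\Oo_U$, and $\check H(F)=\varinjlim_p\Hom_{\Kcoh(U)}(T_p\otimes E,F)$. The \v Cech complex is exact in $F$, so $\check H$ inverts every morphism $F\to F'$ that is inverted in $\Dcoh(U)$. Taking the colimit over these morphisms and exchanging the two colimits, we get
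\[
\check H(F)=\varinjlim_p\Hom_{\Dcoh(U)}(T_p\otimes E,F)=\Hom_{\Dcoh(U)}(E,F).\qedhere
\]
\end{proof}

Let $x=(x_1,\dots,x_l)$ be some of the variables, and let $W=\sum x_iw_i$ with each $x_iw_i$ homogeneous of degree $\chi$. The \emph{Koszul factorization} of $W$ is
\begin{equation}\label{eq: P}
P=R\otimes\Lambda(e_1,\dots,e_l),\qquad d=\sum_i(x_i\,e_i\wedge{}+w_i\,\iota_i),
\end{equation}
where $|e_i|=\epsilon-|x_i|$ and $\iota_i$ is the contraction dual to $e_i$.

\begin{lemma}\label{lem: Koszul}
Let $F$ be a graded $R$-module on which $x$ is a regular sequence, with an endomorphism $d$ of degree $\epsilon$ such that $d^2=W$. Then
\[
\ev:\Hom_R(P,F)\to F/xF,\qquad \phi\mapsto\phi(1),
\]
is a quasi-isomorphism. Moreover, every homogeneous $v\in F$ with $dv\in xF$ equals $\phi(1)$ for a cycle $\phi$ of the same degree.
\end{lemma}

\begin{proof}
Since $d(1)\in xP$, the surjection $\ev$ is a chain map. Write $\Hom_R(P,F)=F^{(0)}\oplus\cdots\oplus F^{(l)}$ with $F^{(i)}=\Hom_\Cc(\Lambda^i,F)$. Its differential $\partial$ is the sum of a term $\kappa$ which lowers $i$ by one and of terms which do not lower $i$. Up to signs, $\kappa$ is the Koszul differential of $x$ on $F$. Hence $\kappa$ is exact on $\ker(\ev)=xF\oplus F^{(1)}\oplus\cdots\oplus F^{(l)}$.

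Let $\psi\in\ker(\ev)$ be a cycle with lowest component $\psi_i$. Then $\kappa\psi_i=0$, so $\psi_i=\kappa\theta_{i+1}$ with $\theta_{i+1}\in F^{(i+1)}$. The cycle $\psi-\partial\theta_{i+1}$ has only components of index greater than $i$. Continuing, we obtain $\psi=\partial\theta$ with $\theta(1)=0$. Thus $\ker(\ev)$ is acyclic. For the last assertion, regard $v$ as an element of $F^{(0)}$, apply this to $\psi=\partial v$, and take $\phi=v-\theta$.
\end{proof}

\subsection{From Clifford modules to factorizations}

Fix a decomposition \eqref{eq: decomposition} and a central fan $\Sigma$. In this subsection $v$ runs over the $s_i$ and $t_j$. By \eqref{eq: decomposition} there is a homomorphism $\Gamma\to\Zz$ which sends $\epsilon$ and $|z_{s_i}|$ to $1$, sends $|z_{t_j}|$ to $2$, and sends the other $|z_n|$ to $0$. We call it the \emph{cohomological degree} and denote its kernel by $\Gamma_0$. Since $\Gamma=\Gamma_0\oplus\Zz\epsilon$, a graded sheaf on $\Ub$ with a square-zero differential of degree $\epsilon$ is a complex of $\Gamma_0$-graded sheaves.

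\medskip

Let $\Aa$ be the dg algebra over $\Oo_{\Ub}$ with generators $e_v$ of degree $\epsilon-|z_v|$, where the $e_{s_i}$ satisfy \eqref{eq: Clifford}, each $e_{t_j}$ anticommutes with all the $e_v$, and
\[
de_{s_i}=0,\qquad de_{t_j}=f_j.
\]
It lies in cohomological degrees $\le0$. Let $\D^b(\Aa)$ be the homotopy category of graded coherent dg $\Aa$-modules with the quasi-isomorphisms inverted. The element $\delta=\sum_vz_ve_v$ satisfies $\delta^2=C_2$ and $d\delta=\sum_jf_jz_{t_j}$. So each such module $L$ gives a factorization
\[
\Phi L=(L[z_v],\ d_L+\delta)
\]
of $C$. Here we identify sheaves on $U_\Sigma$ with $\Oo_{\Ub}[z_v]$-modules.

\begin{proposition}\label{prop: duality}
For every coefficient function $c$, the functor $\Phi$ induces an equivalence $\D^b(\Aa)\cong\Dcoh(U_\Sigma)$.
\end{proposition}

\begin{proof}
Identify $\Aa$, as an $\Oo_{\Ub}$-module, with the exterior algebra on the $e_v$ in the usual way. Left multiplication by $e_{s_i}$ becomes $e_{s_i}\wedge{}+\sum_{i'}q_{ii'}\iota_{s_{i'}}$, left multiplication by $e_{t_j}$ becomes $e_{t_j}\wedge{}$, and the differential becomes $\sum_jf_j\iota_{t_j}$. Hence $P=\Phi\Aa$ is a Koszul factorization \eqref{eq: P} of $C$ in the variables $z_v$. It is a right $\Aa$-module, and $\Phi=P\otimes_\Aa-$. Put $\Psi F=\sHom(P,F)$. This is a quasi-coherent dg $\Aa$-module, and morphisms $\Phi L\to F$ correspond to morphisms $L\to\Psi F$. Both functors are exact and preserve homotopies and cones.

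\smallskip
(a) \emph{The unit $L\to\Psi\Phi L$ is a quasi-isomorphism.} Its composition with $\ev:\Psi\Phi L\to L$ is the identity, so this follows from Lemma \ref{lem: Koszul}.

\smallskip
(b) \emph{$\Psi F$ has bounded cohomology, and is acyclic if and only if $F\cong0$ in $\Dcoh(U_\Sigma)$.} As $\Psi$ is exact, the cohomology of $\Psi F$ depends only on the isomorphism class of $F$ in $\Dcoh(U_\Sigma)$. This gives the ``if'' part, and allows us to assume that $F$ is free. By Lemma \ref{lem: Koszul}, $\Psi F$ is then quasi-isomorphic to $F/(z_v)F$, a bounded complex of vector bundles on $\Ub$. If this complex is acyclic, it has a contraction on each chart of $\Ub$. Lift the contraction to a homogeneous endomorphism $u$ of $F$ over that chart. Then $du+ud=1+\nu$, where the matrix $\nu$ has entries in the ideal $(z_v)$. The entries of $\nu^p$ lie in $(z_v)^p$, while their cohomological degrees do not depend on $p$. So $\nu$ is nilpotent, and $(1+\nu)^{-1}u$ contracts $F$ over the chart. By Lemma \ref{lem: standard}(2), $F\cong0$.

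\smallskip
By (a) and (b), $\Phi$ sends acyclic modules to zero, so it descends to $\D^b(\Aa)$. The complex $\Psi F$ is bounded below with coherent terms, because the $z_v$ have positive cohomological degree. Therefore, for $p\gg0$, the truncation $\Psi'F=\tau_{\le p}\Psi F$ is a coherent dg submodule quasi-isomorphic to $\Psi F$. In $\D^b(\Aa)$ it is independent of $p$, and it defines a functor $\Psi':\Dcoh(U_\Sigma)\to\D^b(\Aa)$. By (a), $\Psi'\Phi\cong\mathrm{id}$. The inclusion $\Psi'F\to\Psi F$ corresponds to a natural morphism $\gamma:\Phi\Psi'F\to F$, and is the composition of the unit with $\Psi\gamma$. So $\Psi\gamma$ is a quasi-isomorphism by (a), and $\gamma$ is an isomorphism by (b) applied to its cone.
\end{proof}

To pass from $\Aa$ to $\Bb_0$ we need $Y$ to have the expected dimension. The following argument is Borisov's (see \cite{Li16} Proposition 3.4).

\begin{lemma}\label{lem: regular}
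For generic $c$, every component of $Y$ has codimension $k-r$ in $\Ub$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Sigma$ be a maximal cone. By centrality, its facet opposite to $t_j$ lies in no other maximal cone, so it lies in a facet of $K^\vee$. Thus some $m\in K_{(1)}$ vanishes on all generators of $\sigma$ except $t_j$, and $\la m,t_j\ra=1$ by \eqref{eq: decomposition}. The corresponding monomial of $f_j$ is invertible on the chart of $\Ub$ given by $\sigma$. Hence the $f_j$ vary, independently of each other, in linear systems without base points, and Bertini's theorem applies.
\end{proof}

\begin{proposition}\label{prop: even part}
If $Y$ has codimension $k-r$ and \eqref{eq: flatness} holds, then $\D^b(\Aa)\cong\D^b(\Ss,\Bb_0)$.
\end{proposition}

\begin{proof}
As a complex, $\Aa$ is the Koszul complex of the $f_j$ tensored with a free module. So $\Aa\to\Bb$, $e_{t_j}\mapsto0$, is a quasi-isomorphism, and it induces $\D^b(\Aa)\cong\D^b(\Bb)$ for the usual reason. Namely, since $\Ub$ is quasi-affine, a bounded above dg module with coherent terms has a semifree resolution $L$ of the same kind, and $L\to\Bb\otimes_\Aa L$ is a quasi-isomorphism. Thus restriction and derived extension of scalars are inverse on the bounded above derived categories. Truncation identifies $\D^b$ with the subcategory of objects with bounded cohomology.

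A coherent dg $\Bb$-module is the same as a bounded complex of coherent $\Gamma_0$-graded $\Bb$-modules, once the action of the $e_{s_i}$ on the $p$-th term is multiplied by $(-1)^p$. The even elements of $\Gamma_0$ are the characters of $\overline G$. Taking the even part is therefore an exact functor from $\Gamma_0$-graded $\Bb$-modules to $\Bb_0$-modules on $\Ss$. It has the left adjoint $\Bb\otimes_{\Bb_0}-$, and the unit is an isomorphism. So the kernel and cokernel of the counit are purely odd, and it remains to show that a purely odd module vanishes. If $r=0$, then $\Gamma_0$ has no odd elements. If $r>0$, such a module is killed by the $e_{s_i}$, hence by the $q_{ii'}$, and it vanishes by \eqref{eq: flatness}.
\end{proof}

\subsection{Change of fan and the main theorem}

Call $\lambda\in\Rr^A$ a \emph{relation} if $\sum_n\lambda_nn=0$. The relations in a closed orthant of $\Rr^A$ form a rational polyhedral cone. The primitive ray generators of these cones are the \emph{circuits}. They form a finite set, stable under $\lambda\mapsto-\lambda$. For a circuit $\lambda$ put
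\[
V_\lambda=\{z\in\Cc^A\mid z_n\neq0\text{ for some $n$ with }\lambda_n>0\}.
\]
By Farkas' lemma, $z\notin U_h$ if and only if there is a relation $\lambda$ with $\lambda\cdot h>0$ such that $\lambda_n\le0$ whenever $z_n\ne0$. Writing $\lambda$ as a positive combination of circuits in its own orthant, we may take it to be a circuit. This proves the following form of a familiar description of regular triangulations (cf. \cite{Stu96} Chapter 8):
\begin{equation}\label{eq: circuits}
U_h=\bigcap_{\lambda\text{ a circuit},\ \lambda\cdot h>0}V_\lambda.
\end{equation}

A circuit $\lambda$ is orthogonal to $M$. It therefore defines a homomorphism $\Gamma\to\Zz$ with $|z_n|\mapsto\lambda_n$ and $\epsilon\mapsto0$, which we call the \emph{weight}.

\begin{proposition}\label{prop: wall}
Let $\lambda$ be a circuit, and let $U$ be a union of charts $\{g\ne0\}$ with $g$ of weight zero. Then $\Dcoh(U\cap V_\lambda)\cong\Dcoh(U\cap V_{-\lambda})$.
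\end{proposition}

\begin{proof}
Let $x=(x_1,\dots,x_l)$ be the variables of positive weight, and let $\eta$ be the sum of their weights. Pairing the relation with $\deg$ gives $\sum\lambda_n=0$. So $\eta>0$, and $-\lambda$ has the same $\eta$. Fix a set $I$ of $\eta$ consecutive integers. Let $\Ww\subset\Dcoh(U)$ be the triangulated subcategory generated by the free factorizations whose generators have weights in $I$. It is unchanged when $(\lambda,I)$ is replaced by $(-\lambda,-I)$. Hence it suffices to show that the restriction $\Ww\to\Dcoh(U\cap V_\lambda)$ is an equivalence.

\smallskip
\emph{Full faithfulness.} The local cohomology $H^*_{(x)}(R)$ is spanned by the Laurent monomials in which exactly the $x_i$ have negative exponents. Its weights are thus at most $-\eta$, and this remains true after inverting a monomial of weight zero. If $E,F$ are free with generators of weights in $I$, then the generators of $\sHom(E,F)$ have weights less than $\eta$. So the local cohomology of this sheaf on $U$ along $\{x=0\}$ has no part of weight zero. Consequently its cohomology in weight zero is the same on $U$ and on $U\cap V_\lambda$. Since $\epsilon$ has weight zero, Lemma \ref{lem: standard}(2) shows that restriction is bijective on morphisms from $E$ to all shifts of $F$.

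\smallskip
\emph{Essential surjectivity.} Let $F$ be free, with generators of weights in $[a,b]$. We construct a free $F'$ with generators of weights in $[\min(a,b-\eta),b-1]$, and a morphism $F\to F'$ which is a homotopy equivalence on each chart $\{x_i\ne0\}$.

Let $E\subset F$ be the submodule spanned by the generators of weight $b$. A matrix entry of $d$ from one of these to a generator of lower weight has positive weight, so it lies in $(x)$. Hence the diagonal block of $d|_{x=0}$ makes $E$ a free factorization of $C|_{x=0}$, and the inclusion $E\to F$ commutes with the differentials modulo $x$. Let $P$ be a Koszul factorization of $C-C|_{x=0}$ in the variables $x$. Lemma \ref{lem: Koszul}, applied to $\Hom_R(E,F)$, gives a morphism of factorizations
\[
\phi:P\otimes E\to F
\]
whose restriction to $1\otimes E$ is the inclusion. Let $Q$ be its cone. On $\{x_i\ne0\}$ the operator $\iota_i/x_i$ contracts $P$, so $F\to Q$ is a homotopy equivalence there.

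The generators of $P$ other than $1$ have weights in $[-\eta,-1]$. So those of $Q$ have weights in $[\min(a,b-\eta),b]$. The ones of weight $b$ span $E\oplus E'$, where $E'$ is the shifted copy of $1\otimes E$. The component $E'\to E$ of the differential is the identity. Hence $E'\oplus dE'$ is a contractible subfactorization of $Q$, and the generators of weight less than $b$ span a complementary submodule. The quotient $F'=Q/(E'\oplus dE')$ is as required.

Applying this construction to the dual of $F$, which is a factorization of $-C$, and dualizing back, we can instead replace $[a,b]$ by $[a+1,\max(b,a+\eta)]$. Neither operation changes the isomorphism class in $\Dcoh(U\cap V_\lambda)$, by Lemma \ref{lem: standard}(2). Use the second until $a\ge\min I$. Then use the first as long as $b>\max I$; this keeps $a\geq\min I$, because $b-\eta\ge\min I$. We end with an object of $\Ww$, and Lemma \ref{lem: standard}(1) finishes the proof.
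\end{proof}

We can now prove Li's theorem.

\begin{theorem}\label{thm: main}
Take two decompositions \eqref{eq: decomposition} of $\deg^\vee$, with any $0\le r,\tilde r\le k$, and regular simplicial fans $\Sigma,\tilde\Sigma$ which are central for them.
\begin{enumerate}
\item For every coefficient function $c$, we have $\D^b(\Aa)\cong\D^b(\tilde\Aa)$.
\item If $c$ is generic and \eqref{eq: flatness} holds for both decompositions, then
\[
\D^b(\Ss,\Bb_0)\cong\D^b(\tilde\Ss,\tilde\Bb_0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose general rational $h,\tilde h$ with $U_\Sigma=U_h$ and $U_{\tilde\Sigma}=U_{\tilde h}$. The segment from $h$ to $\tilde h$ crosses the hyperplanes orthogonal to the circuits one at a time, at rational points. By \eqref{eq: circuits}, the open set is constant between crossings. At a crossing $h_0\in\lambda^\perp$, with $\lambda\cdot h>0$, it changes from $U_{h_0}\cap V_\lambda$ to $U_{h_0}\cap V_{-\lambda}$.

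Since $h_0$ is rational, rational $m$ suffice in \eqref{eq: U_h}. So $U_{h_0}$ is a union of charts $\{g\neq0\}$ in which the exponent vector of $g$ is a positive multiple of $h_0-m$. These $g$ have weight zero, because $\lambda\cdot(h_0-m)=0$. Propositions \ref{prop: duality} and \ref{prop: wall} now give
\[
\D^b(\Aa)\cong\Dcoh(U_\Sigma)\cong\Dcoh(U_{\tilde\Sigma})\cong\D^b(\tilde\Aa).
\]
This is (1). Part (2) follows by Lemma \ref{lem: regular} and Proposition \ref{prop: even part}.
\end{proof}

\begin{remark}
Genericity is used only to ensure that $Y$ and $\tilde Y$ have the expected codimension. Flatness is used only in the last sentence of the proof of Proposition \ref{prop: even part}. Without flatness, part {\rm (2)} remains true if $\Bb_0$-modules on $\Ss$ are replaced by $\Gamma_0$-graded modules over the full Clifford algebra $\Bb$, and likewise on the other side.
\end{remark}

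\section{An example}\label{sec: example}

Let $M=N=\Zz^2$, and let $K=K^\vee$ be generated by $s_1=(1,-1)$ and $s_2=(1,1)$. Then $A=\{s_1,t,s_2\}$ with $t=(1,0)$, and
\[
\deg^\vee=t=\tfrac12(s_1+s_2),\qquad C=z_t\,q(z_{s_1},z_{s_2})
\]
for a binary quadratic form $q$. The circuits are $\pm\lambda$ with $\lambda=(1,-2,1)$, so $\eta=2$. The Cox open sets of the two central fans are $V_\lambda=\{(z_{s_1},z_{s_2})\neq0\}$ and $V_{-\lambda}=\{z_t\ne0\}$.

\medskip

The first mirror is the subscheme $\{q=0\}\subset\Pp^1$. The second is a point with the even Clifford algebra $\Cc[u]/(u^2-\operatorname{disc}q)$. For $q\neq0$ this algebra is isomorphic to the ring of functions on the first mirror, which confirms the equivalence directly.

\medskip

For $q=0$ flatness fails. On the first side, $\Aa$ is the algebra $\Oo\oplus\Oo(-2)[1]$ on $\Pp^1$ with zero differential. Theorem \ref{thm: main}(1) identifies its derived category with that of finite-dimensional $\Zz/2$-graded modules over $\Lambda(e_{s_1},e_{s_2})$. There are two simple modules of this kind, one even and one odd, whereas the even part $\Cc[u]/(u^2)$ has only one. The odd simple module is what is lost in passing from $\Bb$ to $\Bb_0$.

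\end{document}
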